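# Convexity of the polar size function: a short proof of the Chen–Tahar theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Tahar proved that $2\log\mathcal S+\log\ell^{-2}$ is strictly plurisubharmonic on every projectivized stratum of strictly meromorphic differentials. Their proof tracks how the boundary of the core changes under deformation. We replace that analysis by a closed formula for the polar size function $\mathcal S$, valid on a whole period chart, which shows that $\mathcal S$ is convex. We then prove that every positive convex function with the homogeneity of $\mathcal S$ gives the same conclusion.

## 1. Introduction

Let $\mathcal H=\Omega\mathcal M_g(\mu)$ be a stratum of differentials $(X,\omega)$ with a nonempty set $\Pi$ of labeled poles, and let $\mathbb P\mathcal H=\mathcal H/\mathbb C^*$. Let $Z$ be the set of zeros, including any marked points. Put
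$$H=H_1(X\setminus\Pi,Z;\mathbb R),\qquad d=\dim H,\qquad P_\gamma=\int_\gamma\omega .$$
We assume $Z\neq\emptyset$ and $d\ge1$. Otherwise there are no saddle connections and $\mathbb P\mathcal H$ is a point.

A subset of the flat surface $X\setminus\Pi$ is *convex* if it contains every geodesic segment, minimizing or not, whose ends it contains. The *core* is the smallest closed convex set containing $Z$. The components of its complement are the *polar domains*. Let $D_\omega$ be the list of their boundary saddle connections, each oriented with the polar domain on its left. A saddle connection with a polar domain on both sides is listed twice. Define
$$\mathcal S=\max_{E\subset D_\omega}\Big|\sum_{\gamma\in E}P_\gamma\Big|,\qquad \ell^{-2}=\sup_B\sum_{\gamma\in B}|P_\gamma|^{-2},$$
where $B$ runs over the bases of $H$ made of saddle connections. We use real bases, as Mondello [M] does. Integral bases give the same function (§5).

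A function $F$ is *strictly plurisubharmonic* if near each point, in an orbifold chart, $F-\varepsilon\|z\|^2$ is plurisubharmonic (psh) for some $\varepsilon>0$.

**Theorem** (Chen–Tahar [CT, Theorem 1.3]). *The function $2\log\mathcal S+\log\ell^{-2}$ is strictly plurisubharmonic on $\mathbb P\mathcal H$.*

By the maximum principle, $\mathbb P\mathcal H$ then contains no complete subvariety of positive dimension.

**Previous work.** That consequence was first proved by Chen [C1, C2] using divisor classes. Gendron [G] used saddle connections to prove its analogue for unprojectivized holomorphic strata. To my knowledge, the only previous proof of the Theorem is the one in [CT]. It builds on the theory of the core and its discriminant [T], and introduces peripheral and coherent homology classes. It shows by a case analysis that coherent classes persist under deformation, and then that they compute $\mathcal S$ nearby. For $\ell^{-2}$ it quotes [M, Lemma 3.15], which is stated for holomorphic differentials.

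**What is new.** The Theorem follows immediately from two propositions. They refer to the classical strip charts recalled in §2.

**Proposition A.** *On every strip chart, $\mathcal S$ is the maximum of the explicit family of real-linear functions in formula (3) below. In particular, it is convex there.*

**Proposition B.** *Let $S:\mathcal H\to(0,\infty)$ be convex on every strip chart and satisfy $S(\lambda\omega)=|\lambda|S(\omega)$ for $\lambda\in\mathbb C^*$. Then $2\log S+\log\ell^{-2}$ is continuous and strictly psh on $\mathbb P\mathcal H$.*

The simplification lies in Proposition A. We describe the core on the whole chart at once, so no deformation analysis is needed. The formula then comes from the fact that a concave function first rises and then falls. Local convexity can also be deduced from the final local description of $\mathcal S$ in [CT]; the formula and its direct proof are the new points.

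In Proposition B, the idea of touching $\ell^{-2}$ from below by an optimal basis is Mondello's, but we prove what we need. No lemma of [CT], [T] or [M] is used. As a by-product, $\mathcal S$ may be replaced in the Theorem by the perimeter of any one polar domain (§5).

## 2. Strip charts

We use the following classical description of the vertical foliation. See [HKK, §2.4, Proposition 2.4 and the discussion after it], or [Bo, Proposition 3.7 and its proof].

> Suppose $\omega$ has no vertical saddle connection. Then the vertical rays from $Z$ cut $X\setminus\Pi$ into finitely many vertical strips and half-planes, with exactly one zero on each boundary line. In each strip, join the two zeros from left to right. These saddle connections $\gamma_1,\dots,\gamma_d$ form a basis of $H$. Keep the gluing pattern and let their periods range over
> $$U=\{z\in\mathbb C^d:\operatorname{Re}z_m>0\text{ for all }m\}.$$
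> This gives surfaces $X_z\in\mathcal H$, and $z$ is a system of local period coordinates near each of them.

We call $U$ a *strip chart*. A surface has only countably many saddle connections, so every point of $\mathbb P\mathcal H$ has a representative in some strip chart.

## 3. Proof of Proposition A

Cut each strip of $X_z$ along its $\gamma_m$ into an upper and a lower half. Glue the upper halves to one another along the rays they share, and do the same with the lower halves. Call the resulting pieces *blocks*. A block is either a *row* of half-strips with a half-plane on each side, or a *cycle* of half-strips.

Draw each block in the plane, rotating the lower blocks by $\pi$. It becomes the region above the graph of a piecewise linear function $f$, which we call its *floor*. The zeros in the block are the vertices
$$0=v_0,\ v_1,\ \dots,\ v_k$$
of the floor. Each difference $v_j-v_{j-1}$ is one of the coordinates $z_m$, so **each $v_j$ is a linear function of $z\in U$**. We unroll a cycle periodically, so that $v_{j+k}=v_j+v_k$.

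The *roof* of a block is the graph of the least concave function $\hat f\ge f$. For a row, it is the upper boundary of the convex hull of the $v_j$, and it runs from $0$ to $v_k$. For a cycle, it is the line parallel to $v_k$ that touches the floor from above. The vertices lying on the roof divide it into saddle connections. These are the *roof edges*, oriented from left to right in the drawing. For a cycle we take one period of them.

**Lemma.** *For every $z\in U$, the list $D_\omega$ of the surface $X_z$ is the list of roof edges.*

*Proof.* Let $K$ be the union of $Z$ and the closed regions between the floors and their roofs. The complement of $K$ borders $K$ exactly along the upper sides of the roofs. So it suffices to show that $K$ is the core.

A convex set containing $Z$ contains all saddle connections, hence all floors and roofs, hence the vertical segments between them. So it contains $K$.

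The set $K$ is closed. If it were not convex, some straight segment $c$ would have its ends in $K$ and its interior outside $K$. Each closed half-plane meets $K$ only at its zero. A line through any other point of that half-plane stays in it forever, missing the zero, in one of its two directions. Therefore the interior of $c$ misses the closed half-planes. So $c$ is a chord of a single roof and passes above that roof, contradicting concavity. ∎

Write $\langle u,w\rangle=\operatorname{Re}(\bar uw)$, so that $|w|=\max_{|u|=1}\langle u,w\rangle$. For fixed $u$, the sum $\sum_{\gamma\in E}\langle u,P_\gamma\rangle$ is largest when $E$ selects the positive terms. Since $\sum_{\gamma\in D_\omega}P_\gamma=0$ by the residue theorem, we get
$$\mathcal S=\max_{|u|=1}\ \frac12\sum_{\gamma\in D_\omega}|\langle u,P_\gamma\rangle|. \tag{1}$$
Signs do not matter in (1). We may therefore compute in the rotated drawings, and we may assume $\operatorname{Im}u\ge0$.

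Along the roof of a row, the function
$$\langle u,x+i\hat f(x)\rangle=x\operatorname{Re}u+\hat f(x)\operatorname{Im}u$$
is then concave. Its maximum is $M=\max_j\langle u,v_j\rangle$, because the corners and ends of the roof are among the $v_j$, and every $v_j$ lies on or below the roof. So the function rises from $0$ to $M$ and then falls to $\langle u,v_k\rangle$. Its total variation is $2M-\langle u,v_k\rangle$, that is,
$$\frac12\sum_{\gamma\text{ in the roof}}|\langle u,P_\gamma\rangle|=\max_{j\in J}\big\langle u,\ v_j-\tfrac12v_k\big\rangle, \tag{2}$$
with $J=\{0,\dots,k\}$. The roof of a cycle is straight, so (2) holds for it with $J=\{0,k\}$. Summing over the blocks $\beta$ gives, for all $z\in U$,
$$\boxed{\ \mathcal S(z)=\max_{|u|=1,\ \operatorname{Im}u\ge0}\ \sum_\beta\ \max_{j\in J_\beta}\big\langle u,\ v^\beta_j(z)-\tfrac12v^\beta_{k_\beta}(z)\big\rangle .\ } \tag{3}$$
This is a maximum of real-linear functions of $z$. ∎

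*Credit.* The blocks are a variant of Boissy's basic domains [Bo]. Identifying the core by showing that geodesics leaving it never return is as in [HKK, §2.3]. The roofs are analogous to Harder–Narasimhan polygons, which Bayer [Ba] used to shorten the proof of Bridgeland's deformation theorem.

## 4. Proof of Proposition B

Work in a strip chart $U$. Say that a function $g$ *supports* $G$ at $b$ if $g\le G$ near $b$ and $g(b)=G(b)$. A continuous function that has a psh support at every point is psh, because on each holomorphic disc it inherits the sub-mean-value inequality on small circles.

**Step 1. The function $S$ is continuous, and at each $b\in U$ it is supported by $|L|$ for some complex-linear form $L$.**

Being convex, $S$ is continuous and has an affine support $c+\operatorname{Re}L$ at $b$. For $\lambda\in\mathbb C$ near $1$, the function
$$\lambda\mapsto|\lambda|S(b)-c-\operatorname{Re}(\lambda L(b))$$
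is nonnegative, and it vanishes at $\lambda=1$. So its derivative vanishes there, which gives $L(b)=S(b)>0$ and hence $c=0$. For $z$ near $b$, the unit number $\lambda=|L(z)|/L(z)$ is near $1$. Therefore
$$|L(z)|=\operatorname{Re}L(\lambda z)\le S(\lambda z)=S(z).$$

**Step 2. The function $\log\ell^{-2}$ is continuous, and at each $b\in U$ it is supported by**
$$h_B=\log\sum_{\gamma\in B}|P_\gamma|^{-2}$$
**for some basis $B$ of $H$. Finitely many $B$ suffice as $b$ ranges over a compact set.**

A saddle connection $\gamma$ of $X_z$, oriented rightwards, crosses a finite sequence of strips. Lay these side by side. Then $\gamma$ is the segment from the first zero to the last, and it passes strictly above or below each intermediate zero. These are open conditions, so $\gamma$ persists for nearby $z$. If it crosses the $m$th strip $n_m$ times, then
$$[\gamma]=\sum n_m[\gamma_m],\qquad \sum n_m\operatorname{Re}z_m\le|P_\gamma|.$$
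So over a compact subset of $U$, saddle connections of bounded length represent only finitely many classes.

Let $r_j(z)$ be the least $r$ such that the paths in $X_z$ of length at most $r$ with ends in $Z$ span a subspace of $H$ of dimension at least $j$. Pulling paths tight shows that the saddle connections of length at most $r$ span the same subspace.

In any basis of saddle connections, the $j$th shortest has length at least $r_j$. Equality holds for all $j$ in a *greedy basis*, obtained by repeatedly choosing a shortest saddle connection outside the span of those already chosen. Thus
$$\ell^{-2}=r_1^{-2}+\dots+r_d^{-2}.$$

For $a,z\in U$, apply to the $m$th strip the real-linear map that fixes $i$ and sends $a_m$ to $z_m$, and apply the identity to the half-planes. These maps glue to a homeomorphism $X_a\to X_z$ whose bi-Lipschitz constant tends to $1$ as $z\to a$. Hence the positive functions $r_j$ are continuous, and so is $\log\ell^{-2}$.

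A greedy basis $B$ at $b$ persists near $b$, so $h_B$ supports $\log\ell^{-2}$ at $b$. On a compact set $r_d$ is bounded, so only finitely many homology bases arise in this way.

**Step 3. Conclusion.**

By homogeneity, $F=2\log S+\log\ell^{-2}$ descends to $\mathbb P\mathcal H$. Fix $a\in U$ and a small closed ball $N$ around $a$ in the slice $\{z_d=a_d\}$. Its interior is a chart of $\mathbb P\mathcal H$.

For any basis $B$, the periods $(P_\gamma)_{\gamma\in B}$ are linear coordinates on $\mathbb C^d$. So wherever they are all nonzero,
$$z\mapsto[\,1/P_\gamma(z)\,]_{\gamma\in B}$$
is a local biholomorphism from the slice to $\mathbb P^{d-1}$. It pulls the Fubini–Study form back to $i\partial\bar\partial h_B$, which is therefore positive definite.

Only finitely many bases $B$ are greedy at points of $N$. Each can be greedy only within the compact set
$$N_B=\{z\in N:\ |P_\gamma(z)|\ge\min\nolimits_N r_1\ \text{ for all }\gamma\in B\}.$$
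Choose $\varepsilon>0$ such that, for each of these $B$, the complex Hessian of $h_B-\varepsilon\|z\|^2$ on the slice is positive definite at all points of $N_B$.

By Steps 1 and 2, at each interior point $b$ of $N$ the continuous function $F-\varepsilon\|z\|^2$ is supported by a function
$$2\log|L|+h_B-\varepsilon\|z\|^2,$$
which is psh near $b$. Hence $F-\varepsilon\|z\|^2$ is psh on the interior of $N$. This proves Proposition B. ∎

The function $\mathcal S$ is positive, and its definition gives $\mathcal S(\lambda\omega)=|\lambda|\mathcal S(\omega)$. Propositions A and B therefore prove the Theorem.

## 5. Two complements

### One polar domain suffices

**Corollary.** *Fix a pole $p$, and let $\rho_p$ be the perimeter of its polar domain. Then $2\log\rho_p+\log\ell^{-2}$ is strictly psh on $\mathbb P\mathcal H$.*

*Proof.* By the Lemma, this polar domain is bounded by the roofs of a set of blocks that depends only on the gluing pattern. The set is nonempty, since otherwise half-planes alone would make up the surface and $d$ would be $0$. Use
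$$|w|=\tfrac12\int_0^\pi|\langle e^{i\theta},w\rangle|\,d\theta$$
and integrate (2) over $u=e^{i\theta}$. This shows that the length of each roof is convex on $U$. So Proposition B applies to $\rho_p$. ∎

### Integral bases give the same $\ell^{-2}$

This remark is needed only if "basis" in the definition of $\ell^{-2}$ is read over $\mathbb Z$. It suffices to show that a greedy basis generates $H_1(X\setminus\Pi,Z;\mathbb Z)$.

Suppose two of its members cross at a point $x\notin Z$. Let $\sigma$ be the shortest of the four segments from $x$ to their ends. Write the member not containing $\sigma$ as $\gamma=\alpha\alpha'$, split at $x$. The paths $\alpha\sigma$ and $\sigma^{-1}\alpha'$ are no longer than $\gamma$ and have a corner at $x$, so both can be strictly shortened. Thus $\gamma$ lies in the span of shorter saddle connections, contrary to the greedy choice.

So the greedy basis, together with $Z$, forms an embedded graph $\Gamma$. The cokernel of
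$$H_1(\Gamma,Z;\mathbb Z)\to H_1(X\setminus\Pi,Z;\mathbb Z)$$
is finite, and it embeds in $H_1(X\setminus\Pi,\Gamma;\mathbb Z)$. By Lefschetz duality the latter group is $H^1(X\setminus\Gamma,\Pi;\mathbb Z)$, which is torsion-free. Hence the cokernel is zero.
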